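\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ash}{\alpha_{\mathrm{sh}}}

\title{Lottery Markets over Networks:\\ Random Shifts and the Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the lottery market of Phade and Anantharam, which is optimal only for a given permutation profile, approximates the full system problem when the profile consists of independent random cyclic shifts.
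For every class of rank-dependent preferences, every number $k$ of outcomes and every bound $d$ on the route length, its approximation ratio is within an absolute constant factor of the best ratio attainable in polynomial time, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
We characterize this ratio by a one-player problem and evaluate it for Tversky--Kahneman preferences.
For unrestricted preferences we also find the leading constant: as $d\to\infty$, uniformly in $k$, the threshold is $(1+o(1))(1/k+\ln\ln d/\ln d)^{-1}$.
The exact constant in this lower bound uses the Unique Games Conjecture, a proof of which has recently been announced. Without it we lose a factor of two.
\end{abstract}

\section{Introduction}

We study how to share the links of a network among players who evaluate lotteries according to cumulative prospect theory (CPT) \cite{TK}.
Phade and Anantharam \cite{PA} pose this as a \emph{system problem}: choose $k$ equally likely feasible allocations so as to maximize the sum of the players' CPT values.
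Their main theorem extends the market of Kelly \cite{Kelly} to lotteries.
Once the network fixes a \emph{permutation profile}, which says how each player's throughputs are ranked across the outcomes, there are equilibrium prices that implement the best lottery compatible with that profile.
The theorem does not say which profile to use, or how far the equilibrium is from the system optimum.
They prove that exact optimization is NP-hard and leave approximation open.
We take up two questions:
(i) \textit{Can the profile be chosen without knowing the preferences, so that the market still comes close to the optimum?}
(ii) \textit{How close can any efficient method come?}

For the first question, we give each player an independent random cyclic shift.
If routes have at most $d$ links, the market then loses a factor of at most $\min\{k,(1+o(1))\ln d/\ln\ln d\}$, however large the network is.
Moreover, whatever class of preferences one restricts to, no efficient algorithm has a worst-case ratio better than that of random shifts by more than an absolute constant factor.
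For the empirical parameters of Tversky and Kahneman, both ratios are of order $\min\{k,\ln 2d\}^{0.27}$.
For the second question, with unrestricted preferences, the answer is
\[
 (1+o(1))\Big(\frac1k+\frac{\ln\ln d}{\ln d}\Big)^{-1}
 \qquad\text{as $d\to\infty$, uniformly in $k\ge2$.}
\]
All the lower bounds for efficient algorithms assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. The leading constant in the last one also uses the Unique Games Conjecture \cite{Khot,UG}.

Earlier work on optimal lotteries mostly concerns a single resource.
Quiggin \cite{Quiggin} and Akiyama, Obara and Kawase \cite{AOK} design prize structures, and Ghossoub, Ren and Wang \cite{GRW} study the sharing of one risk under probability distortion.
For networks we know of no earlier inapproximability result, and of no guarantee beyond the factor $k$ that deterministic allocations easily give.
The closest algorithmic problem is vector scheduling in dimension $d$.
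There Harris and Srinivasan \cite{HS} and Im et al.\ \cite{IKKP} obtain the ratio $O(\log d/\log\log d)$, and Sandeep \cite{Sandeep} proves hardness $(\log d)^{1-\eps}$ under a quasi-polynomial-time assumption.
A job occupies one machine, whereas a lottery occupies all $k$ outcomes and its owner may care about each of them.

Several of our tools are borrowed.
Shifting sawtooth loads around a cycle is the subject of inventory staggering; see Hochbaum and Rao \cite{HR}.
Testing a request only at its starting point goes back at least to Calinescu et al.\ \cite{CCKR}.
Gaussian threshold rounding is due to Karger, Motwani and Sudan \cite{KMSu}, and Bhattiprolu, Guruswami and Lee \cite{BGL} exploit the negative correlations within a strongly colored hyperedge.
Our reduction follows the long-code method of Dinur, Mossel and Regev \cite{DMR} and of Guruswami and Lee \cite{GL}, with the random sparsification of Trevisan \cite{Trevisan}.
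In particular, hardness within $k-\eps$ for fixed $k$ and unrestricted routes is essentially contained in \cite{GL}.
Here we need the exact dependence on the route length, and control of all throughput levels at once.

Section~\ref{sec:model} recalls the model.
Section~\ref{sec:shift} analyzes random shifts (Theorem~\ref{thm:shift}).
Section~\ref{sec:universal} proves their optimality, up to a constant, for every class of preferences (Theorem~\ref{thm:universal}).
Section~\ref{sec:sharp} determines the threshold for unrestricted preferences (Theorem~\ref{thm:sharp}), and Section~\ref{sec:conclusion} lists what remains open.
The lemmas are proved in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

There are links $j\in[m]$ with capacities $c_j>0$, and players $i\in[n]$ with nonempty routes $J_i\subseteq[m]$ of size at most $d$.
Put $R_j:=\{i:j\in J_i\}$ and $b_i:=\min_{j\in J_i}c_j$.
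An allocation $x\in\R_+^n$ is \emph{feasible} if $\sum_{i\in R_j}x_i\le c_j$ for all $j$.
There are $k\ge2$ equally likely outcomes.
A \emph{lottery} is a vector $y\in\R_+^k$, with mean $\bar y$ and non-increasing rearrangement $y^\downarrow$.
A \emph{scheme} gives a lottery $y_i$ to each player, and is feasible if the allocation in every outcome is feasible.
In that case
\begin{equation}\label{eq:mean}
 y_i\in[0,b_i]^k\quad\text{and}\quad \sum_{i\in R_j}\bar y_i\le c_j .
\end{equation}

A \emph{type} is a pair $(h,v)$.
The value function $v:\R_+\to\R_+$ is continuous, concave, strictly increasing and differentiable on $(0,\infty)$.
The decision weights are $h(l)=w(l/k)-w((l-1)/k)$, where the weighting function $w$ is an increasing bijection of $[0,1]$.
The CPT value of a lottery is $V(y):=\sum_l h(l)v(y^\downarrow(l))$.
It is nonnegative, monotone and symmetric in the outcomes, and
\begin{equation}\label{eq:scale}
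 V(\theta y)\ge\theta V(y)\qquad\text{for }0\le\theta\le1 .
\end{equation}
Writing $y_i(l)=z_i(\pi_i(l))$, with $\pi_i$ a permutation of $[k]$, we obtain the system problem:
\[
\begin{aligned}
&\text{SYS}[z,\pi]\\
&\text{Maximize} && \sum_{i=1}^n\sum_{l=1}^k h_i(l)v_i(z_i(l))\\
&\text{subject to} && \sum_{i\in R_j}z_i(\pi_i(l))\le c_j,\quad\forall j,\ \forall l,\\
&&& z_i(1)\ge\dots\ge z_i(k)\ge0,\quad\forall i .
\end{aligned}
\]
Let $W$ be its value, and let $W(\pi)$ be its value when the profile $\pi$ is held fixed.
The decomposition theorem of \cite[Section 3]{PA} says that for every $\pi$ the market has an equilibrium whose aggregate utility is $W(\pi)$.
In that market the players choose budgets at posted rates, and the network solves an Eisenberg--Gale program.
Our task is therefore to compare $W(\pi)$ with $W$.

Fix $k$, $d$ and a nonempty set $\T$ of types.
The \emph{approximation threshold} $\alpha^*(\T,d)$ is the infimum of the $\alpha$ for which a randomized polynomial-time algorithm finds a feasible scheme of expected aggregate utility at least $W/\alpha$, on all instances with types in $\T$.
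Value functions are given by evaluation oracles, and as usual we suppress the arbitrarily small errors made in solving convex programs and sampling Gaussians.
Our algorithms are polynomial in $k$ and $d$ as well.
Throughout,
\[
 L:=\ln(2d),\qquad \Lambda:=\frac{\ln d}{\ln\ln d},
\]
where $\Lambda$ is used only for large $d$. The notation $o(1)$ refers to $d\to\infty$ and is uniform in $k$ and in the instance.

\section{Equilibrium under Random Shifts}\label{sec:shift}

Regard the outcomes as residues modulo $k$.
The \emph{shift with peak $\sigma_i$} is the permutation
\[
 \pi_i(l)=1+((l-\sigma_i)\bmod k).
\]
Under it, player $i$ has her largest throughput in outcome $\sigma_i$, and $y_i(l)\le y_i(l-1)$ for all $l\ne\sigma_i$.
The load of a link can thus rise only at the peak of one of its users.
This lets each player inspect a single outcome instead of all $k$.

\begin{lemma}\label{lem:peak}
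Let $z_i\in[0,b_i]^k$ be non-increasing, let $\pi_i$ be the shift with peak $\sigma_i$, and let $y_i=z_i\circ\pi_i$.
Given $T>0$, call player $i$ \emph{admitted} if
\[
 \sum_{i'\in R_j\setminus\{i\}}y_{i'}(\sigma_i)\le Tc_j\qquad\text{for all }j\in J_i .
\]
Then the admitted players put a load of at most $(T+1)c_j$ on each link $j$ in each outcome.
\end{lemma}

In the \emph{random shift market} the peaks are independent and uniform, and the market of \cite{PA} is run on the resulting profile.
Let $\ash(\T,d)$ be the supremum of $W/\E W(\pi)$ over all instances with types in $\T$.
Since $W(\pi)$ is the value of a convex program, $\alpha^*\le\ash$.

\begin{theorem}\label{thm:shift}
For every instance and every $T\ge1$, the random shift market satisfies
\[
 \E W(\pi)\ge\max\Big\{\frac1k,\ \frac{1-d\,e^{T-1}T^{-T}}{T+1}\Big\}\,W .
\]
In particular, $\ash(\T,d)\le\min\{k,(1+o(1))\Lambda\}$.
\end{theorem}

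\begin{proof}
Let $z$ come from an optimal solution of SYS.
The constant lotteries $\bar z_i\one$ are feasible for every profile, by \eqref{eq:mean}, and they dominate $z_i/k$.
Hence $W(\pi)\ge W/k$.

Now apply Lemma~\ref{lem:peak} to $z$ and the random peaks.
Given $\sigma_i$, the variables $y_{i'}(\sigma_i)/c_j$, for $i'\in R_j\setminus\{i\}$, are independent and lie in $[0,1]$. Their sum $S$ has mean at most $1$.
So $\E T^S\le e^{T-1}$, and $\Pr(S>T)\le e^{T-1}T^{-T}$.
Thus each player is admitted with probability at least $1-de^{T-1}T^{-T}$.
Giving $z_i/(T+1)$ to the admitted players and zero to the others is feasible for $\pi$, and \eqref{eq:scale} gives the bound.
Finally, $de^{T-1}T^{-T}\to0$ when $T=(1+\eps)\Lambda$ with $\eps>0$ fixed.
\end{proof}

\begin{example}\label{ex:tight}
This analysis is asymptotically exact.
Let $q=\min\{k,\lfloor(1-\eps)\Lambda\rfloor\}$, $D=\lfloor k/q\rfloor$ and $t=\lceil\ln d\,\ln\ln d\rceil$.
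Take $q$ groups, each made of $t$ cells of $D$ players, with $v(x)=x$ and $h(1)=1-\eps$.
For every choice of one cell from each group, the chosen cells share a link of capacity $1$.
Routes have $t^{q-1}\le d$ links when $d$ is large.

Assign a separate outcome to each pair $(g,a)\in[q]\times[D]$, and in it give throughput $1$ to the $a$-th player of every cell of group $g$.
This shows that $W\ge(1-\eps)qtD$.
Under random shifts, let $N_{g,l}$ be the number of players of group $g$ with peak $l$.
In any outcome the largest throughputs of the $q$ groups sum to at most $1$, so $W(\pi)\le\sum_l\max_gN_{g,l}$.
Each $N_{g,l}$ is binomial with mean $tD/k\ge(\ln\ln d)^2/2$, while $\ln q\le\ln\ln d$.
The Chernoff bound gives $\E W(\pi)\le(1+o(1))tD$.
Hence $\ash=(1+o(1))\min\{k,\Lambda\}$ when all types are allowed.
\end{example}

For particular preferences the market can do much better.
To measure this, fix a type and numbers $b,\mu>0$.
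Let $G(b,\mu)$ be the supremum in the following one-player problem, over random vectors $Y\in[0,b]^k$ that take finitely many values:
\[
\begin{aligned}
&\text{USER\_EXP}[Y;b,\mu]\\
&\text{Maximize} && \E\,V(\mu\one+Y)\\
&\text{subject to} && \E\,\frac1k\sum_{l=1}^kY(l)\,e^{LY(l)/b}\le\mu .
\end{aligned}
\]
The player receives $\mu$ for sure and buys a bonus whose unit price grows exponentially with its size.
Define
\[
 \Gamma(\T,d):=\sup\Big\{\frac{V(z)}{G(b,\bar z)}:\ (h,v)\in\T,\ b>0,\ z\in[0,b]^k\setminus\{0\}\Big\}.
\]
The choices $Y=0$ and $Y=e^{-L}z$ show that $\Gamma\le\min\{k,2d\}$.

\begin{proposition}\label{prop:gamma}
For all $k$, $d$ and $\T$, we have $\ash(\T,d)\le8\,\Gamma(\T,d)$.
\end{proposition}

\begin{proof}
Let $z$ be optimal and put $\mu_i=\bar z_i$.
If $\mu_i>0$, choose $Y_i$ feasible for USER\_EXP$[Y_i;b_i,\mu_i]$ with
\[
 \E V_i(\mu_i\one+Y_i)\ge(1-\eps)V_i(z_i)/\Gamma .
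\]
If $\mu_i=0$, put $Y_i=0$. Such a player keeps her full value. This suffices for the bound below, because $z=b\one$ shows that $\Gamma\ge1/2$.
We may take the $Y_i$ non-increasing, and independent of each other and of the peaks.

Apply Lemma~\ref{lem:peak} to the $Y_i$ with $T=2$.
If $X$ is a uniformly chosen entry of $Y_{i'}$ and $i'\in R_j$, then $e^s\le1+se^s$ and $b_{i'}\le c_j$ give
\[
 \E e^{LX/c_j}\le1+L\mu_{i'}/c_j\le e^{L\mu_{i'}/c_j}.
\]
By \eqref{eq:mean} and Markov's inequality, each link rejects player $i$ with probability at most $e^{L-2L}=1/(2d)$.
So she is admitted with probability at least $1/2$, and this event is independent of $Y_i$.
Give her $(\mu_i\one+Y_i)/4$ if she is admitted, and $\mu_i\one/4$ otherwise.
This is feasible for $\pi$, so $\E W(\pi)\ge(1-\eps)W/(8\Gamma)$.
\end{proof}

\section{Optimality for Every Class of Preferences}\label{sec:universal}

A \emph{$\kappa$-to-1 game} is a bipartite multigraph on $U\cup U'$ with an exactly $\kappa$-to-1 map $p_e:[\kappa Q]\to[Q]$ on each edge.
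A labeling $a$ satisfies the edge $e=(u,u')$ if $p_e(a(u))=a(u')$.
The value of the game is the largest fraction of edges satisfied by one labeling.
Consider the following statement.

\medskip\noindent
$(\mathrm G_\kappa)$ \textit{For every $\eta>0$ there is $Q$ such that it is NP-hard to distinguish $\kappa$-to-1 games of value at least $1-\eta$ from those of value at most $\eta$.}
\medskip

\noindent
Statement $(\mathrm G_2)$ is the 2-to-1 Games Theorem \cite{DKKMS,KMS}.
Statement $(\mathrm G_1)$ is Khot's Unique Games Conjecture \cite{Khot}, for which a proof is given in the preprint \cite{UG}.
The theorem of this section uses only $(\mathrm G_2)$.

All our hardness results come from one reduction.
Fix an integer $q\ge2$.
A \emph{block system} on a finite set $P$ consists, for each divisor $s$ of $q$, of a partition of $P$ into \emph{$s$-blocks} of size $q/s$. We require the $s'$-blocks to refine the $s$-blocks whenever $s$ divides $s'$.
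A \emph{test} is a tuple $(s,c,r,\delta)$, where $s\ge2$ divides $q$, the integers $c,r$ satisfy $2\le r<cs$, and $0<\delta<1$.
Its \emph{exponent} and its \emph{cost} are
\[
 A:=\frac{r(cs-1)}{cs-r}\qquad\text{and}\qquad 11\,r\,\delta^{-A-1}.
\]

\begin{lemma}\label{lem:reduction}
Assume $(\mathrm G_\kappa)$. Fix $q$, $d$, $\eps>0$ and finitely many tests of total cost at most $\eps d-1$.
A randomized polynomial-time algorithm maps each 3SAT formula to a set $P$ with a block system, and a network whose players form a subset of $P$.
Routes have at most $d$ links, and every capacity is $1$ or the parameter $c$ of a test.
With probability at least $0.9$ the following holds.
\begin{enumerate}
\item[(a)] If the formula is satisfiable, then at least $(1-2\eps)|P|$ players can be colored with $q$ colors so that each color occurs at most $\kappa c_j$ times on each link $j$.
\item[(b)] If it is not, let $x$ be any feasible allocation, extended by zero to $P$.
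Then every $1$-block carries total throughput at most $1$. For each test, at most a fraction $2\delta$ of the $s$-blocks carry more than $c/r$.
\end{enumerate}
\end{lemma}

We will use the lemma to obtain $W\ge W_1$ in case (a) and $W\le W_0$ in case (b), with $W_1/W_0$ a constant.
This implies $\alpha^*\ge W_1/W_0$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
Indeed, let $\alpha<\alpha'<W_1/W_0$. An $\alpha$-approximation returns a value of at least $W/\alpha'$ with probability at least $1/\alpha-1/\alpha'$, so repeating it separates the two cases.

\begin{theorem}\label{thm:universal}
There is an absolute constant $C$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$,
\[
 \Gamma(\T,d)/C\ \le\ \alpha^*(\T,d)\ \le\ \ash(\T,d)\ \le\ 8\,\Gamma(\T,d)
\]
for every $k\ge2$, every $d\ge1$ and every set $\T$ of types.
The lower bound holds already for players of a single type and links of equal capacity.
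\end{theorem}

\begin{proof}
Only the first inequality remains.
Since $\Gamma\le2d$ and $\alpha^*\ge1$, we may assume that $d$ exceeds an absolute constant.
Choose a type, $b$ and $z$ with $V(z)\ge\Gamma G/2$, where $\mu=\bar z$ and $G=G(b,\mu)$.
Change units so that $b=1$.
Let $q$ be the power of two with $2/\mu\le q<4/\mu$, and put $\delta_r=e^{-L/(8r)}$.

For each power of two $r$ with $2\le r\le\min\{q/2,L\}$, take the test $(2r,1,r,\delta_r)$.
Its exponent is $2r-1$, so the total cost is at most $22Le^{L/4}\le d/4-1$.
Apply Lemma~\ref{lem:reduction} with $\kappa=2$ and $\eps=1/4$, and give all players the chosen type.
Replace the common capacity $1$ by a number in $[1/2,1]$ that is rational in the original units. This preserves (b).

Suppose that the formula is satisfiable.
Choose rearrangements $z^1,\dots,z^q$ of $z$ one after another, each ordered oppositely to the sum of the previous ones.
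The entries of each partial sum differ by at most $1$, because at each step we add two differences of opposite signs and of size at most $1$.
Hence $\sum_gz^g(l)\le q\mu+1\le5$ for all $l$.
Give $z^g/20$ to the players of color $g$, and zero to the uncolored players.
All loads are at most $1/2$, so
\begin{equation}\label{eq:yes}
 W\ge\frac{|P|}{2}\cdot\frac{V(z)}{20}\ge\frac{|P|\,\Gamma G}{80}.
\end{equation}

Suppose now that it is not satisfiable, and let $x$ be a feasible allocation.
For every power of two $r$ with $2\le r\le q/2$, at most a fraction $2\delta_r$ of the $2r$-blocks carry more than $1/r$.
For $r\le L$ this is (b), and for $r>L$ we have $2\delta_r>1$.

Fix such an $r$ and a player with $x_i>1/r$.
Let $r'\le r$ be the least power of two for which her $2r'$-block carries more than $1/r'$.
Since a $1$-block carries at most $1$, we have $r'\ge2$.
By minimality, her $2r'$-block carries at most $2/r'$.
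For each $r'$ there are at most $2\delta_{r'}\cdot2r'|P|/q$ such blocks. Therefore
\[
 \sum_{i:\,x_i>1/r}x_i\le\frac{|P|}{q}\min\big\{1,\ 8(\delta_r+\delta_r^2+\delta_r^4+\cdots)\big\}\le\frac{16\,\delta_r|P|}{q},
\]
where the first term of the minimum comes from the $1$-blocks.
For $\mu\le t<1$, the least power of two $r$ with $1/r\le t$ satisfies $r\le q/2$ and $t<2/r$. So
\begin{equation}\label{eq:tail}
 \frac1{|P|}\sum_{i:\,x_i>t}x_i\le8\mu\,e^{-Lt/16}\qquad\text{for all }t\ge\mu .
\end{equation}

Let $y$ be a feasible scheme, and let $y_i'$ be $y_i$ with all entries that are at most $\mu$ replaced by zero.
Put $X=y'_i(l)$, for uniformly random $i\in P$ and $l\in[k]$.
By \eqref{eq:tail}, $\E[X;X>t]\le8\mu e^{-Lt/16}$ for all $t\ge0$. Hence
\[
 \E\,Xe^{LX/32}=\E X+\int_0^\infty\frac{L}{32}e^{Lt/32}\,\E[X;X>t]\,dt\le16\mu .
\]
Thus $Y=y_i'/32$, with $i$ random, is feasible for USER\_EXP$[Y;1,\mu]$.
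Since $y_i\le32(\mu\one+Y)$, inequality \eqref{eq:scale} gives $W\le32|P|G$.
Comparison with \eqref{eq:yes} gives a gap of $\Gamma/2560$.
\end{proof}

\begin{example}\label{ex:TK}
Let $\T$ consist of one type with $v(x)=x^\beta$ and $w(p)\asymp p^\gamma$, where $0<\gamma<\beta\le1$.
Implied constants here depend only on $v$ and $w$.
We show that
\[
 \Gamma\asymp K^{\beta-\gamma},\qquad\text{where }K:=\min\{k,\lceil L\rceil\}.
\]
By homogeneity we may take $b=1$.
If $P_z(t)$ is the fraction of entries of $z$ that exceed $t$, then
\[
 V(z)=\int_0^\infty w(P_z(t))\,d(t^\beta)\asymp\int_0^\infty P_z(t)^\gamma\,d(t^\beta).
\]

For the upper bound, let $z$ be non-increasing with mean $\mu$.
Since $P_z(t)\le\mu/t$, the range where $P_z(t)\ge1/K$ contributes at most
$\int_0^{K\mu}(\mu/t)^\gamma d(t^\beta)\lesssim K^{\beta-\gamma}V(\mu\one)$.
If $K=k$, nothing else contributes.
Otherwise $K\ge L$, and $Y(l):=z(\lceil l/K\rceil)/(eK)$ is feasible for USER\_EXP.
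On the remaining range $P_Y(t/(eK))=KP_z(t)$, so this range contributes $\lesssim K^{\beta-\gamma}V(Y)$.

For the lower bound take $z=(1,0,\dots,0)$, so that $\mu=1/k$ and $V(z)\asymp\mu^\gamma$.
A feasible $Y$ has $\E P_Y(t)\le\mu e^{-Lt}/t$.
By the subadditivity of $v$ and Jensen's inequality,
\[
 \E V(\mu\one+Y)\lesssim\mu^\beta+\mu^\gamma\int_0^\infty t^{\beta-\gamma-1}e^{-\gamma Lt}\,dt\lesssim\mu^\gamma K^{\gamma-\beta}.
\]
The estimates of \cite{TK}, which are also used in \cite{PA}, are $\beta=0.88$ and $\gamma=0.61$.
For these players the threshold is of order $\min\{k,\ln2d\}^{0.27}$.
\end{example}

\section{Semidefinite Relaxation and the Approximation Threshold}\label{sec:sharp}

Let $\T_k$ be the set of all types with $k$ outcomes, and put
\[
 H:=\Big(\frac1k+\frac1\Lambda\Big)^{-1}.
\]
When $k$ is close to $\Lambda$, this is about half the ratio in Example~\ref{ex:tight}.
We show that a computed profile gains this factor, and that no further gain is possible.

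\begin{theorem}\label{thm:sharp}
As $d\to\infty$, the following hold uniformly in $k\ge2$.
\begin{enumerate}
\item[(i)] A randomized polynomial-time algorithm finds a profile $\pi$ with $\E W(\pi)\ge W/((1+o(1))H)$.
\item[(ii)] If $(\mathrm G_\kappa)$ holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then $\alpha^*(\T_k,d)\ge(1-o(1))H/\kappa$.
This holds already for identical players with $v(x)=x$.
\end{enumerate}
In particular, $(\mathrm G_1)$ and $\mathrm{NP}\not\subseteq\mathrm{BPP}$ imply $\alpha^*(\T_k,d)=(1+o(1))H$.
\end{theorem}

Throughout the proof, $0<\eps<1/20$ is fixed and $d$ is large in terms of $\eps$.

\begin{proof}[Proof of (i)]
If $k<\eps\Lambda$ or $k>\Lambda/\eps$, then $\min\{k,\Lambda\}\le(1+\eps)H$ and Theorem~\ref{thm:shift} applies.
So let $\eps\Lambda\le k\le\Lambda/\eps$.
It is enough to construct a good feasible scheme and return a profile that sorts it.

\emph{The relaxation.}
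Call a pair $e=(i,l)$ an \emph{item}, and write $z_e=z_i(l)$ and $E_j=R_j\times[k]$.
Consider the following problem, in which $M$ is a symmetric matrix indexed by the items:
\[
\begin{aligned}
&\text{SYS\_SDP}[z,M]\\
&\text{Maximize} && \sum_{i=1}^n\sum_{l=1}^kh_i(l)v_i(z_i(l))\\
&\text{subject to} && M\succeq zz^T/k^2,\quad M_{ee'}\ge0,\quad M_{ee}\ge z_e^2/k,\quad\forall e,e',\\
&&& \sum_{e'\in E_j}z_{e'}\le kc_j,\quad\sum_{e'\in E_j}M_{ee'}\le c_jz_e/k,\quad\forall j,\ \forall e,\\
&&& z_i(1)\ge\dots\ge z_i(k)\ge0,\quad\forall i .
\end{aligned}
\]
This is a convex program.
It is a relaxation of SYS: given a feasible $(z,\pi)$ and a uniform outcome $\omega$, take for $M$ the matrix of second moments of the variables $z_i(l)\one\{\pi_i(\omega)=l\}$.
Solve it, and discard the items with $z_e=0$.
Let $\phi_e$ be vectors with Gram matrix $M-zz^T/k^2$.
Then $\|\phi_e\|\ge\nu z_e$, where $\nu:=\sqrt{k-1}/k$.

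\emph{The rounding.}
Choose $a$ so that a standard normal variable exceeds $a$ with probability $(\ln k)/k$.
Then $a^2=(2+o(1))\ln\ln d$.
For each outcome $\omega$ take an independent standard Gaussian vector $g_\omega$.
Say that $e$ is \emph{drawn} in $\omega$ if $\langle\phi_e,g_\omega\rangle\ge a\|\phi_e\|$.
Define $r\le(1+\eps)H$ by
\[
 \frac1r=\frac1k+\frac1{(1+\eps)\Lambda}.
\]
Link $j$ is \emph{overloaded} in $\omega$ if the $z_e$ of the items of $E_j$ drawn in $\omega$ sum to more than $rc_j$.
We claim that this has probability at most $d^{-1-\eps+o(1)}$.

Change units so that $c_j=1$.
For $\theta\in[0,1]^{E_j}$ and $s=\sum_e\theta_ez_e/k$, the constraints give
\begin{equation}\label{eq:var}
 \Big\|\sum_e\theta_e\phi_e\Big\|^2=\theta^TM\theta-s^2\le s(1-s).
\end{equation}
Put $K=1+k/(k-r)$. Both $K$ and $k/r$ are bounded in terms of $\eps$.
Shorten the long vectors by setting $\psi_e=\lambda_e\phi_e$, where $\lambda_e=\min\{1,K\nu z_e/\|\phi_e\|\}$.
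Thus $\nu z_e\le\|\psi_e\|\le K\nu z_e$.
For each $\theta\in[0,1]^{E_j}$ with $\sum_e\theta_ez_e=r$, let
\[
 t_\theta:=\frac{\sum_e\theta_e\psi_e}{\sum_e\theta_e\|\psi_e\|}.
\]
If there is no such $\theta$, the link is never overloaded.

Write $\sum_{e:\lambda_e<1}\theta_ez_e=\xi r$.
The denominator of $t_\theta$ is at least $\nu r(1+(K-1)\xi)$.
For the numerator we apply \eqref{eq:var} to $(\theta_e\lambda_e)_e$, for which $(1-\xi)r/k\le s\le r/k$.
Its squared norm is at most
\[
 \frac rk\Big(1-\frac rk+\xi\Big)=\frac rk\Big(1-\frac rk\Big)\big(1+(K-1)\xi\big).
\]
It follows that
\[
 \|t_\theta\|^2\le\sigma^2:=\frac{k-r}{r(k-1)}=\frac{1+o(1)}{(1+\eps)\Lambda}.
\]
So $F(g):=\max_\theta\langle t_\theta,g\rangle$ is $\sigma$-Lipschitz, and $\E F\le\sum_e\|\psi_e\|/(\nu r)\le Kk/r$.
If the link is overloaded in $\omega$, then one of our vectors $\theta$ is supported on drawn items, and hence $F(g_\omega)\ge a$.
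The Gaussian concentration inequality $\Pr(F\ge\E F+t)\le e^{-t^2/(2\sigma^2)}$ \cite[Theorem 5.6]{BLM} bounds the probability of this by
\[
 \exp\Big(-\frac{(a-Kk/r)^2}{2\sigma^2}\Big)=d^{-1-\eps+o(1)} .
\]

\emph{The scheme.}
Let $B=\lceil k/(\eps r)\rceil$, which is bounded in terms of $\eps$.
Call player $i$ \emph{served} if no link of her route is overloaded in any outcome, and each of her items $(i,l)$ with $l\le B$ is drawn in at least $B$ outcomes.
The first condition fails with probability at most $dk\cdot d^{-1-\eps+o(1)}=o(1)$.
The second fails with probability $o(1)$, because the number of draws of an item is binomial with mean $\ln k\to\infty$.

For a served player, greedily assign each item $(i,l)$ with $l\le B$ to a different outcome in which it is drawn, and give her $z_i(l)/r$ there.
These throughputs respect all capacities.
In addition, give every player $\eps\bar z_i$ in every outcome.
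For $l>B$ we have $z_i(l)\le k\bar z_i/l\le\eps r\bar z_i$, so the sorted lottery of a served player now dominates $z_i/r$.
After division by $1+\eps$ the scheme is feasible.
Its expected aggregate utility is at least $(1-o(1))W/((1+\eps)^2H)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let all players have $v(x)=x$ and $h(1)=1-\eps$, so that $(1-\eps)\max_ly(l)\le V(y)\le\max_ly(l)$.
All tests below have $s=q$, so their blocks are single elements of $P$.

Suppose first that $k<1/\eps$.
Take $q=k$, $c=\lceil1/\eps\rceil$ and the single test $(k,c,ck-1,\eps/k^2)$.
Its cost is bounded in terms of $\eps$, so Lemma~\ref{lem:reduction} applies.
In case (a), giving $1/\kappa$ in outcome $l$ to the players of color $l$ shows that $W\ge(1-3\eps)|P|/\kappa$.
In case (b), all throughputs are at most $1$, and at most $2\eps|P|/k$ players ever receive more than $c/(ck-1)$.
So $W\le(1+O(\eps))|P|/k$.
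The gap is $(1-O(\eps))k/\kappa$, and $k\ge H$.

Now let $k\ge1/\eps$, so that $H\ge1/(2\eps)$. Put
\[
 q=\min\{k,\lceil\Lambda/\eps\rceil\},\qquad
 r=\Big\lfloor\frac{1-\eps}{1/q+1/\Lambda}\Big\rfloor,\qquad
 r'=\lfloor r/2\rfloor,\qquad\delta=\frac\eps q .
\]
Then $r\ge(1-4\eps)H\ge8$ and $1/\delta\le\ln d$.
Take the tests $(q,1,r,\delta)$ and $(q,1,r',\delta^2)$.
The first has exponent $A\le(1/r-1/q)^{-1}\le(1-\eps)\Lambda$, and the second has exponent at most $A/2$.
Their total cost is at most $22r\delta^{-A-2}\le22(\ln d)^3d^{1-\eps}$, so Lemma~\ref{lem:reduction} applies.
Replace each player by $D=\lfloor k/q\rfloor$ copies with the same route. Note that $qD\le k\le2qD$.

In case (a), assign a separate outcome to each pair of a color and a copy number, and in it give $1/\kappa$ to the corresponding copies.
Thus $W\ge(1-3\eps)D|P|/\kappa$.

In case (b), fix an outcome of a feasible scheme and let $x_i$ be the total throughput of the copies of $i$.
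Then $x$ is feasible in the original network, and
\[
 \sum_{i:\,x_i>1/r}x_i\le\Big(\frac{2\delta}{r'}+2\delta^2\Big)|P|\le\frac{8\eps|P|}{qr}.
\]
This also bounds the total throughput of the copies that receive more than $1/r$ in this outcome.
Summing over the outcomes gives
\[
 W\le\frac{D|P|}{r}+k\cdot\frac{8\eps|P|}{qr}\le(1+16\eps)\frac{D|P|}{r}.
\]
The gap is $(1-O(\eps))H/\kappa$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

The permutation layer of the system problem can be settled by independent random shifts, which need no information about the players.
In the worst case this costs only a constant factor over the best efficient algorithm, for any class of preferences.
For unrestricted preferences, given $(\mathrm G_1)$, that factor is asymptotically at most $2$, and it tends to $1$ when $k/\Lambda$ tends to zero or infinity.

We have not optimized the constant in Theorem~\ref{thm:universal}, and we have not determined the exact threshold for any small $d$.
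It would also be useful to have a decentralized price process that finds the profile of Theorem~\ref{thm:sharp}.
Finally, as in \cite{PA}, our players take prices as given and face no losses.
Loss aversion breaks \eqref{eq:scale}, on which every scaling step above depends.

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:peak}]
Fix an outcome $l$ and a link $j$ that has an admitted user.
Move through $l,l-1,\dots$ until first reaching the peak $\sigma_i$ of an admitted player $i\in R_j$.
No step decreases the throughput of an admitted user of $j$.
At $\sigma_i$ their total load is at most $Tc_j+b_i\le(T+1)c_j$.
\end{proof}

For Lemma~\ref{lem:reduction} we recall some facts about product spaces.
The influence of a coordinate on a function $g$ is the expected variance of $g$ when all other coordinates are fixed.
It is convex in $g$.
Given $\zeta\in(0,1)$, let $\tilde g(x)$ be the expectation of $g$ after each coordinate of $x$ is independently resampled with probability $\zeta$.
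If $g$ takes values in $[0,1]$, the influences of $\tilde g$ sum to at most $1/\zeta$.

Let $(X,X')$ be a pair of finitely valued random variables with maximal correlation at most $\rho<1$.
Let $(\mathbf X,\mathbf X')$ consist of any number of independent copies of it, and let $F$ and $g$ take values in $[0,1]$.
\begin{enumerate}
\item[(F1)] $|\E F(\mathbf X)(g-\tilde g)(\mathbf X')|\le\sup_{t\ge0}\rho^t(1-(1-\zeta)^t)$, which tends to $0$ with $\zeta$.
\item[(F2)] Let $p,p'>1$ satisfy $(1-1/p)(1-1/p')\ge\rho^2$. For every $\eps'>0$ there is $\tau>0$, independent of the number of copies, such that
\[
 \E F(\mathbf X)g(\mathbf X')\ge(\E F)^p(\E g)^{p'}-\eps'
\]
whenever all influences of $g$ are at most $\tau$.
\end{enumerate}
Fact (F1) holds because conditional expectation respects the Efron--Stein decomposition and contracts its degree-$t$ part by $\rho^t$ \cite[Section 2]{Mossel}.
For (F2), Mossel \cite[Theorem 1.14 and Proposition 1.15]{Mossel} bounds the left side from below, up to $\eps'$, by the probability that two $\rho$-correlated Gaussians lie in opposite half-lines of measures $\E F$ and $\E g$.
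By reverse hypercontractivity \cite{Borell,MORSS}, this probability is at least $(\E F)^p(\E g)^{p'}$.

To a test $(s,c,r,\delta)$ we attach a distribution on $\Z_q^r$.
An urn holds $N=cs$ balls, with $c$ balls for each residue modulo $s$.
Draw $r$ balls without replacement, and lift each residue independently to a uniform element of $\Z_q$ in that class.
Doing this independently in each of a finite set of coordinates produces strings $\xi^1,\dots,\xi^r$.
They are exchangeable, and each is uniform.

\begin{lemma}\label{lem:urn}
There are $\zeta,\tau>0$, depending only on $q$ and the test, with the following property.
If $g$ takes values in $[0,1]$, $\E g\ge\delta$, and all influences of $\tilde g$ are at most $\tau$, then $\E\prod_{t=1}^rg(\xi^t)\ge\delta^A/2$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be the values in one coordinate, and let $1\le j<r$.
Let $f:\Z_q\to\R$ have mean zero, and let $f_0$ be obtained by averaging $f$ over the classes modulo $s$. Then
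\[
 \E[f(X_{j+1})\mid X_1,\dots,X_j]=-\frac1{N-j}\sum_{t\le j}f_0(X_t).
\]
The sum has variance $\frac{j(N-j)}{N-1}\operatorname{Var}f_0$.
Hence the maximal correlation between $X_{j+1}$ and $(X_1,\dots,X_j)$ is at most $\rho_j$, where
\[
 \rho_j^2=\frac{j}{(N-1)(N-j)}<1 .
\]
By exchangeability and (F1), we can replace the factors $g(\xi^t)$ by $\tilde g(\xi^t)$ one at a time. For small $\zeta$ the total error is at most $\delta^A/4$.

Put
\[
 A_j=\frac{j(N-1)}{N-j},\qquad p_j=\frac{N-j}{N-j-1},\qquad p_j'=\frac{N-1}{N-j-1}.
\]
Then $(1-1/p_j)(1-1/p_j')=\rho_j^2$ and $p_jA_j+p_j'=A_{j+1}$.
Also $A_1=1$ and $A_r=A$.
Apply (F2) to $F=\prod_{t\le j}\tilde g(\xi^t)$ and $\tilde g(\xi^{j+1})$.
By induction on $j$, the expectation of $\prod_{t\le j}\tilde g(\xi^t)$ is at least $\delta^{A_j}$, up to an error that tends to $0$ with $\tau$.
Choose $\tau$ so that the error for $j=r$ is at most $\delta^A/4$.
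\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Start from the game given by $(\mathrm G_\kappa)$, with $\eta$ small in terms of all the fixed parameters.
Replace each $u\in U$ by $\deg(u)$ copies, and let a random edge at $u$ use a uniformly chosen copy.
The value is unchanged, and the end in $U$ of a random edge is now uniform.
For each edge $e$ fix a bijection $\hat p_e:[\kappa Q]\to[Q]\times[\kappa]$ whose first component is $p_e$.

\emph{Construction.}
Let $P=U\times\Z_q^{\kappa Q}$.
The $s$-block of $(u,\chi)$ is $\{(u,\chi+t\one):t\in s\Z_q\}$.
Every $1$-block is a link of capacity $1$.
For each test, sample independently between $10$ and $11$ times $\delta^{-A-1}|P|s/q$ links of capacity $c$, each as follows.
Choose the end $u'\in U'$ of a random edge, and then $r$ independent random edges $e_t=(u_t,u')$ at $u'$.
Draw $\xi^1,\dots,\xi^r\in\Z_q^{[Q]\times[\kappa]}$ from the urn distribution.
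The link is the union of the $s$-blocks of the elements $(u_t,\xi^t\circ\hat p_{e_t})$.

A sampled link has at most $rq/s$ elements. By the assumption on the cost, the sizes of all links sum to at most $\eps d|P|$.
Delete the elements that lie on more than $d$ links. There are at most $\eps|P|$ of them, and the remaining elements are the players.

\emph{Proof of (a).}
Let $a$ be a labeling of value at least $1-\eta$, and give $(u,\chi)$ the color $\chi(a(u))$.
Its $s$-block contains each color congruent to $\chi(a(u))$ modulo $s$ once, and no other color.
In particular, each $1$-block contains each color once.

Suppose that all $r$ edges of a sampled link are satisfied.
Then the residue class of its $t$-th block is read from $\xi^t$ in one of the $\kappa$ coordinates of $\{a(u')\}\times[\kappa]$.
In each coordinate a residue is drawn at most $c$ times, so each color occurs at most $\kappa c$ times on the link.
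A sampled link has an unsatisfied edge with probability at most $r\eta$.
For small $\eta$, Markov's inequality shows that with probability at least $0.9$ such links cover at most $\eps|P|$ elements.
We leave these elements uncolored.

\emph{Proof of (b).}
The bound on the $1$-blocks is a capacity constraint.
Suppose that the game has value at most $\eta$.
Fix a test and a family $S$ that contains at least a fraction $2\delta$ of the $s$-blocks.
Let $f_u(\chi)$ indicate that the block of $(u,\chi)$ belongs to $S$, and put
\[
 g_{u'}(\xi):=\E_{e=(u,u')}\,f_u(\xi\circ\hat p_e).
\]
All $r$ blocks of a sampled link belong to $S$ with probability $\E_{u'}\E\prod_tg_{u'}(\xi^t)$.
Since $\E_{u'}\E g_{u'}\ge2\delta$, we have $\E g_{u'}\ge\delta$ with probability at least $\delta$.

Take $\zeta$ and $\tau$ from Lemma~\ref{lem:urn}.
Call $u'$ \emph{irregular} if some coordinate $o\in[Q]\times[\kappa]$ has influence more than $\tau$ on $\tilde g_{u'}$, and label such a vertex by the first component of $o$.
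By convexity, for at least a fraction $\tau/2$ of the edges $e=(u,u')$ at $u'$, the coordinate $\hat p_e^{-1}(o)$ has influence at least $\tau/2$ on $\tilde f_u$.
Each $u$ has at most $2/(\zeta\tau)$ coordinates of such influence. Label it by a random one of them, if there are any.
The expected value of this labeling is at least $\Pr(u'\text{ is irregular})\,\zeta\tau^2/4$.
For small $\eta$, therefore, $u'$ is irregular with probability at most $\delta/2$.
By Lemma~\ref{lem:urn}, all $r$ blocks belong to $S$ with probability at least $\delta^{A+1}/4$.

We also need the blocks to be distinct.
Given the edges and $\xi^t$, the coordinates of another string $\xi^{t'}$ are independent, and each takes any given value with probability at most $c/(cs-1)\le2/3$.
So two of the blocks coincide with probability at most $r^2q(2/3)^Q$.
A random labeling has expected value $1/Q$, so $Q\ge1/\eta$.
For small $\eta$, a sampled link thus consists of $r$ distinct blocks of $S$ with probability at least $\delta^{A+1}/5$.

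The probability that no sampled link has this property is at most $e^{-2|P|s/q}$.
There are at most $2^{|P|s/q}$ families $S$, and $|P|/q\ge2^{Q-1}$ is large.
Hence, with probability at least $0.9$, every such family has such a link, for every test.
If the blocks that carry more than $c/r$ formed such a family, that link would carry more than its capacity $c$.
This proves (b).
\end{proof}

\end{document}
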